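\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\p}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\title{Cubic polynomials represented by norm forms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Irving's theorem on the Hasse principle for
$$f(t)=\bN(x_1,\ldots,x_k)\ne 0,$$
where $f$ is an irreducible cubic and $\bN$ is a norm form. One divisor sum is estimated in two ways. The only sieve used is Selberg's upper bound, and no machine computation is needed. The proof also replaces Irving's congruence hypothesis by a density hypothesis.
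\end{abstract}

\section{Introduction}

Let $K/\Q$ be a number field with basis $\omega_1,\ldots,\omega_k$ and norm form
$$\bN(x_1,\ldots,x_k)=N_{K/\Q}(x_1\omega_1+\ldots+x_k\omega_k).$$
Given $f\in\Z[x]$, we study the equation
\begin{equation}\label{main}
f(t)=\bN(x_1,\ldots,x_k)\ne 0.
\end{equation}
It satisfies the Hasse principle if solubility over $\R$ and over every $\Q_p$ implies solubility over $\Q$. When this is so for all constant $f$, the field $K$ is said to satisfy the Hasse norm principle.

In several cases the Brauer--Manin obstruction is known to explain every failure of the Hasse principle. For quadratic $f$ this is due to Browning and Heath-Brown \cite{bhb} and Derenthal, Smeets and Wei \cite{dsw}, and for $f$ split over $\Q$ to Browning and Matthiesen \cite{bm}. Irreducible cubics were treated by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{css} for $k=2$ and by Colliot-Th\'el\`ene and Salberger \cite{cs} for $k=3$. Irving \cite[Theorem 1.1]{irving} reached fields of arbitrarily large degree with the following result. We say that a prime $p$ has \emph{coprime degrees} if the residue degrees of the primes of $K$ above $p$ have greatest common divisor $1$.

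\begin{thm}[Irving]\label{irvingthm}
Suppose that $K$ satisfies the Hasse norm principle and that, for some prime $q\geq 7$, all but finitely many primes $p\not\equiv 1\pmod q$ have coprime degrees. Then the Hasse principle holds for (\ref{main}) whenever $f\in\Z[x]$ is an irreducible cubic which does not generate a subfield of $\Q(\zeta_q)$.
\end{thm}

Irving's proof splits a sifting function into four sums, which are estimated with the Rosser--Iwaniec $\beta$-sieve in two fractional dimensions. It needs a special mean value theorem in arithmetic progressions, and it ends with numerical integration. Shute \cite{shute} extended that method to products of factors of degree at most $3$. When there is no cubic factor he needs only a bound for the density of the primes without coprime degrees, but for cubic factors he retains a congruence hypothesis.

We give a different and shorter argument. It makes no use of the congruence modulo $q$, so it proves the following at no extra cost.

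\begin{thm}\label{mainthm}
Suppose that $K$ satisfies the Hasse norm principle. Let $E/\Q$ be a finite Galois extension and let $C$ be a nonempty union of conjugacy classes of its Galois group, with
$$\kappa=\frac{\#C}{[E:\Q]}\leq\frac16.$$
Assume that all but finitely many primes with Frobenius class outside $C$ have coprime degrees. Then the Hasse principle holds for (\ref{main}) whenever $f\in\Z[x]$ is a cubic with no root in $E$.
\end{thm}

Theorem \ref{irvingthm} is the case $E=\Q(\zeta_q)$, $C=\{1\}$. For another example, let $k\geq 7$ be prime and suppose that the Galois closure $E$ of $K$ has group $S_k$. The Hasse norm principle holds by Bartels \cite{bartels}, and we may take $C$ to be the set of $k$-cycles, so that $\kappa=1/k$. As $E$ has no cubic subfield, the theorem applies to every irreducible cubic.

As in \cite{irving}, we look for integers $a,b$ of size $N$ such that neither $b$ nor the value $g(a,b)$ of a binary cubic form has a prime factor in a certain set of density $\kappa$. The difficulty is that $g(a,b)$ may have prime factors beyond $N^2$, its level of distribution. We avoid them by counting factorisations $g(a,b)=e\tilde e$ with $e$ near $N^{4/3}$ and $\tilde e$ near $N^{5/3}$. Either factor can then serve as a modulus. Using $e$, we impose the required conditions on $b$ and $e$ exactly and put an upper bound sieve weight on $\tilde e$. Using $\tilde e$, we bound the contribution of the unwanted $\tilde e$ which that weight lets through. The second quantity turns out to be smaller than the first.

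The individual devices are not new. Our lattice point argument is that of Daniel \cite{daniel}. We apply it in dimension $3$ as well as $2$, and Linnik's dispersion method then gives level $N^{3/2}$ with $b$ in an arbitrary set. For prime $b$, Irving \cite{irving2} obtained level $N^{4/3}$ from the large sieve. Passing to complementary divisors goes back to Dirichlet. Prescribing a large divisor in order to exclude large primes is familiar from the study of friable values, for which see \cite{bbdt}. The way in which we combine two sieves is related to the vector sieve of Br\"udern and Fouvry \cite{bf}.

Throughout, $(a;b)$ and $[a,b]$ denote the greatest common divisor and least common multiple, and $\omega(d)$ is the number of primes dividing $d$. We fix a small $\eta>0$, let the integer $N$ tend to infinity and put $\ell=\log N$. The number $\epsilon>0$ is arbitrarily small, while $\delta>0$ depends on $\eta$; both may change from line to line. Implied constants may depend on all fixed data, except that those in $O(\eta)$ do not depend on $\eta$. We write $X\approx Y$ if $X=(1+O(\eta))Y$ for all $N$ which are large in terms of $\eta$.

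\section{Algebraic Reduction of the Problem}

We assume the hypotheses of Theorem \ref{mainthm} and that (\ref{main}) is soluble over every $\Q_p$. Let $\Delta$ be the product of the primes which are exceptions in the theorem, or ramify in $K$ or $E$, or divide $6$, the leading coefficient of $f$ or its discriminant. Let $\p$ be the set of primes which divide $\Delta$ or have Frobenius class in $C$. A positive integer is \emph{good} if it has no prime factor in $\p$.

\begin{lem}\label{reduction}
There is an irreducible cubic $g\in\Z[x]$ with positive coefficients, having the same splitting field as $f$ and no root in $E$, for which the following hold.
\begin{enumerate}
\item Modulo each $p\mid\Delta$ it is a nonzero constant. Modulo any other prime it is a cubic with no repeated root.
\item Put $g(a,b)=b^3g(a/b)$. If $bg(a,b)$ is good for some $a,b\in\N$, then (\ref{main}) is soluble over $\Q$.
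\end{enumerate}
\end{lem}
\begin{proof}
The nonzero values of $\bN$ on $\Q_p^k$ form the group
$$\cN_p=\prod_{v\mid p}N_{K_v/\Q_p}(K_v^*)\subseteq\Q_p^*.$$
It is open, since it contains all $k$th powers. If $p$ is unramified it contains $\Z_p^*$. If $p\notin\p$ it is all of $\Q_p^*$, since it contains $x^{[K_v:\Q_p]}$ for all $x\in\Q_p^*$ and $v\mid p$, and these exponents are coprime.

As $\Z[1/\Delta]$ is dense in $\prod_{p\mid\Delta}\Q_p$, we can choose $t_0\in\Z[1/\Delta]$ with $f(t_0)\in\cN_p$ for all $p\mid\Delta$. Put
$$c=\prod_{p\mid\Delta}p^{v_p(f(t_0))},\qquad g(x)=c^{-1}f(t_0\pm\Delta^jx),$$
with the sign which makes the leading coefficient positive. For $p\mid\Delta$ the constant term is a $p$-adic unit, and the other coefficients tend $p$-adically to $0$ as $j\to\infty$. Hence, for large $j$, we have $g\in\Z[x]$, the first assertion holds, and $cg(\Z_p)\subseteq\cN_p$ for all $p\mid\Delta$. Translating $x$ by a large integer preserves these properties and makes all the coefficients positive.

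If $bg(a,b)$ is good, consider $cg(a/b)$, which is a positive value of $f$ at a rational point. It lies in $\cN_p$ for $p\mid\Delta$ because $a/b\in\Z_p$, for the other $p\in\p$ because it is a unit, and for $p\notin\p$ trivially. By the Hasse norm principle it is a norm from $K$.
\end{proof}

Let $\rho(d)$ be the number of roots of $g$ modulo $d$. The first assertion and Hensel's lemma give $\rho(d)\leq 3^{\omega(d)}\ll d^\epsilon$. Since $6\mid\Delta$ we also have $\rho(p)\leq 3p/5$ for all $p$.

\section{Levels of Distribution}

A \emph{root} will mean a pair $\fd=(d,\nu)$, where $d$ is squarefree and $\nu$ is a residue class modulo $d$ with $g(\nu)\equiv 0\pmod d$. The moduli of roots $\fd,\fd',\fe$ are always written $d,d',e$. For roots $\fd,\fd'$ and squarefree $m$ we define the lattices
\begin{align*}
\Lambda(\fd)&=\{(a,b)\in\Z^2:a\equiv\nu b\pmod d\},\\
\Lambda_m(\fd)&=\{(a,b)\in\Lambda(\fd):m\mid b\},\\
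\Lambda(\fd,\fd')&=\{(a,a',b)\in\Z^3:(a,b)\in\Lambda(\fd),\ (a',b)\in\Lambda(\fd')\}.
\end{align*}
Their determinants are $d$, $dm$ and $dd'$. Note that $d\mid g(a,b)$ on $\Lambda(\fd)$.

For a lattice $\Lambda\subseteq\Z^j$ of full rank put
$$R(\Lambda)=\#(\Lambda\cap(N,2N]^j)-\frac{N^j}{\det\Lambda}.$$
If all nonzero vectors of $\Lambda$ have length at least $\lambda$, the standard lattice point estimate \cite[Lemma 2]{mv} states that
\begin{equation}\label{lattice}
R(\Lambda)\ll_j(1+N/\lambda)^{j-1}.
\end{equation}

\begin{lem}\label{lod}
We have
\begin{align}
\twosum{\fd,\,m}{d\geq N,\ [d,m]\leq N^{2-\eta/2}}|R(\Lambda_m(\fd))|&\ll N^{2-\delta},\label{lod2}\\
\twosum{\fd,\,\fd'}{N\leq d,d'\leq N^{3/2-\eta}}|R(\Lambda(\fd,\fd'))|&\ll N^{3-\delta}.\label{lod3}
\end{align}
\end{lem}
\begin{proof}
In (\ref{lod2}), let $v=(a,b)$ be a shortest nonzero vector of $\Lambda_{m/(m;d)}(\fd)$. This lattice contains $\Lambda_m(\fd)$ and has determinant $[d,m]$. So $|v|\ll N^{1-\eta/4}$ by Minkowski's theorem, and $R(\Lambda_m(\fd))\ll N/|v|$ by (\ref{lattice}). We have $b\ne 0$, as otherwise $d\mid a$ and $|v|\geq N$. Also $g(a,b)\ne 0$, since $g$ is irreducible. Now $d\mid g(a,b)$ and $m\mid bd$, so each $v$ arises from $O(N^\epsilon)$ pairs $\fd,m$. The sum is therefore
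$$\ll N^{1+\epsilon}\twosum{v\in\Z^2}{0<|v|\ll N^{1-\eta/4}}|v|^{-1}\ll N^{2-\eta/4+\epsilon}.$$

In (\ref{lod3}), let $v=(a,a',b)$ be a shortest nonzero vector of $\Lambda(\fd,\fd')$. Then $|v|\ll(dd')^{1/3}\leq N^{1-2\eta/3}$, and again $b\ne 0$. Since $d\mid g(a,b)$ and $d'\mid g(a',b)$, each $v$ arises $O(N^\epsilon)$ times. The sum is therefore
\[\ll N^{2+\epsilon}\twosum{v\in\Z^3}{0<|v|\ll N^{1-2\eta/3}}|v|^{-2}\ll N^{3-2\eta/3+\epsilon}.\qedhere\]
\end{proof}

The next lemma allows us to restrict $b$ to any set we like.

\begin{lem}\label{dispersion}
Let $\alpha_d$ be real numbers, supported on squarefree $d\in[N,N^{3/2-\eta}]$, with $|\alpha_d|\leq 3^{\omega(d)}$. Put
$$T(b)=\sum_\fd\alpha_d\,\#\{N<a\leq 2N:(a,b)\in\Lambda(\fd)\},\qquad M=N\sum_d\frac{\alpha_d\rho(d)}{d}.$$
Then
$$\sum_{N<b\leq 2N}|T(b)-M|\ll N^{2-\delta}.$$
\end{lem}
\begin{proof}
From (\ref{lod2}) with $m=1$ and from (\ref{lod3}) we get
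$$\sum_bT(b)=NM+O(N^{2-\delta}),\qquad\sum_bT(b)^2=NM^2+O(N^{3-\delta}).$$
As $M\ll N^{1+\epsilon}$, it follows that $\sum_b(T(b)-M)^2\ll N^{3-\delta}$. Now apply Cauchy's inequality.
\end{proof}

\section{Sums of Multiplicative Functions}

The assumption that $f$ has no root in $E$ is needed only for the following lemma.

\begin{lem}\label{primes}
We have $\sum_{p\leq x}\rho(p)(\log p)/p=\log x+O(1)$. Moreover, both
$$\sum_{p\leq x,\ p\in\p}\frac{\log p}{p}\quad\text{and}\quad\sum_{p\leq x,\ p\in\p}\frac{\rho(p)\log p}{p}$$
are $\kappa\log x+O(1)$.
\end{lem}
\begin{proof}
Let $E'$ be the splitting field of $g$ over $E$. For $p\nmid\Delta$, a Frobenius element at $p$ in $\mathrm{Gal}(E'/\Q)$ fixes exactly $\rho(p)$ of the three zeros of $g$. Since $g$ is irreducible over $E$, the subgroup $\mathrm{Gal}(E'/E)$ permutes the zeros transitively. Each zero is thus fixed by exactly one third of any coset of this subgroup, so the number of fixed zeros has average $1$ on every coset. The claims now follow by partial summation from Chebotarev's theorem for $E'/\Q$, with its classical error term $O(x\exp(-c\sqrt{\log x}))$, where $c>0$ (see \cite{lo}).
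\end{proof}

Let $h$ be the multiplicative function, supported on squarefree numbers, with
$$h(p)=\frac{\rho(p)}{p-\rho(p)}\quad(p\in\p),\qquad h(p)=\frac{\rho(p)}{p}\quad(p\notin\p).$$
By Lemma \ref{primes} the following products converge to positive limits. Their values will cancel in the end.
\begin{gather*}
c_1=\prod_p\Big(1-\frac1p\Big)^\kappa\Big(1-\frac{\one_{p\in\p}}{p}\Big)^{-1},\qquad
c_2=\prod_p\Big(1-\frac1p\Big)^\kappa\Big(1-\frac{\one_{p\in\p}\,\rho(p)}{p}\Big)^{-1},\\
c_3=\prod_p\Big(1-\frac1p\Big)(1+h(p)).
\end{gather*}

We quote three classical results. The first is Wirsing's theorem \cite{wirsing}: if a set $\mathcal Q$ of primes has natural density $\tau>0$, then the number of integers up to $x$ with all prime factors in $\mathcal Q$ is asymptotic to
$$\frac{\exp(-\gamma\tau)}{\Gamma(\tau)}\,\frac{x}{\log x}\prod_{p\leq x,\ p\in\mathcal Q}\Big(1-\frac1p\Big)^{-1}.$$
Taking $\mathcal Q$ to be the complement of $\p$ and using Mertens' formula, we get
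\begin{equation}\label{goodb}
\#\{N<b\leq 2N:b\text{ good}\}\sim\frac{N}{c_1\Gamma(1-\kappa)\ell^\kappa}.
\end{equation}

The second is \cite[Lemmas 5.3 and 5.4]{hr}. It is restated in \cite[Lemma 3]{ggpy}, where one should take $\gamma(p)/p=w(p)/(1+w(p))$.

\begin{lem}\label{mean}
Let $A,\tau>0$ and $1\leq L\leq\log x$. Let $w$ be multiplicative and supported on squarefree numbers, with $0\leq w(p)\leq A/p$ and
$$-L\leq\sum_{u\leq p<v}w(p)\log p-\tau\log\frac vu\leq A\qquad(2\leq u\leq v).$$
Then
$$\sum_{d<x}w(d)=\frac{(\log x)^\tau}{\Gamma(1+\tau)}\Big(1+O_{A,\tau}\Big(\frac{L}{\log x}\Big)\Big)\prod_p\Big(1-\frac1p\Big)^\tau(1+w(p)).$$
\end{lem}

In each application $w$ will be a fixed function for which Lemma \ref{primes} gives the hypotheses, possibly decreased at the primes dividing an integer $m\leq N^2$. Since $\sum_{p\mid m}(\log p)/p\ll\log\ell$, we may take $A\ll 1$ and $L\ll\log\ell$, uniformly in $m$. For example, taking $\tau=1-\kappa$ gives
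\begin{equation}\label{goode}
\sum_{e<x,\ e\text{ good}}h(e)\sim\frac{c_3}{c_2\Gamma(1-\kappa)}\cdot\frac{(\log x)^{1-\kappa}}{1-\kappa}.
\end{equation}

The third is Selberg's sieve \cite[Chapter 3]{hr}. In the usual notation the weights below are $\mu^+(d)=\sum_{[d_1,d_2]=d}\lambda_{d_1}\lambda_{d_2}$.

\begin{lem}\label{selberg}
Let $w\geq 0$ be multiplicative and supported on squarefree numbers, and let $x>1$. There are real numbers $\mu^+(d)$, vanishing unless $d<x^2$ and $w(d)>0$, such that $\mu^+(1)=1$, $|\mu^+(d)|\leq 3^{\omega(d)}$, $\sum_{d\mid n}\mu^+(d)\geq 0$ for all $n\in\N$, and
$$\sum_d\mu^+(d)\prod_{p\mid d}\frac{w(p)}{1+w(p)}=\Big(\sum_{d<x}w(d)\Big)^{-1}.$$
\end{lem}

\section{The Sieve}

\subsection{The Sieve Decomposition}

Let $\cB$ be the set of integer pairs $(a,b)\in(N,2N]^2$ with $b$ good. On $\cB$ we have $N^3\leq g(a,b)\ll N^3$. Put
\begin{gather*}
y=N^{1/12-\eta},\qquad z=N^{1/6-\eta},\\
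I=[N^{4/3-\eta},N^{4/3}),\qquad J=[N^{5/3-\eta^2},N^{5/3+\eta+\eta^2}).
\end{gather*}
Let $\mu^+$ be given by Lemma \ref{selberg} with $x=y$ and $w(p)=\one_{p\in\p}h(p)$, and define
$$U(n)=\sum_{d\mid n}\mu^+(d).$$
Then $U(n)$ is nonnegative, depends only on which primes of $\p$ divide $n$, and equals $1$ for good $n$. For $p\in\p$ we have $h(p)/(1+h(p))=\rho(p)/p$, so Lemma \ref{mean} with $\tau=\kappa$ gives
\begin{equation}\label{V}
V:=\sum_d\frac{\mu^+(d)\rho(d)}{d}\approx\frac{12^\kappa\Gamma(1+\kappa)}{c_2\ell^\kappa}.
\end{equation}

We will compare two sums over roots $\fe$, namely
$$S_1=\twosum{\fe:\ e\in I}{e\text{ good}}\ \sum_{(a,b)\in\cB\cap\Lambda(\fe)}U(g(a,b))\qquad\text{and}\qquad S_2=\twosum{\fe:\ e\in J}{e\text{ not good}}U(e)S_2(\fe).$$
Here $S_2(\fe)$ is the number of $(a,b)\in\cB\cap\Lambda(\fe)$ such that every prime of $\p$ which divides $g(a,b)$ also divides $e$.

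Let $n(a,b)$ be the product of the primes which divide $g(a,b)$ but not $b$. We first check that this is usually almost as large as $g(a,b)$.

\begin{lem}\label{radical}
All but $O(N^{2-\delta})$ pairs in $\cB$ satisfy $n(a,b)\geq N^{3-\eta^2}$.
\end{lem}
\begin{proof}
Write $(a,b)=s(a_1,b_1)$ with $s=(a;b)$, and $g(a_1,b_1)=m^2r$ with $r$ squarefree. The good number $b_1$ is coprime to $a_1$ and to the leading coefficient of $g$, and hence to $mr$. Thus
$$n(a,b)\geq\frac rs=\frac{g(a,b)}{s^4m^2}\geq\frac{N^3}{(sm)^4},$$
and an exceptional pair has $N^{\eta^2/4}<sm\ll N^{3/2}$. Furthermore $a_1\equiv\nu b_1\pmod{m^2}$ for one of the $\rho(m^2)$ solutions of $g(\nu)\equiv 0\pmod{m^2}$. For given $s,m,\nu$, the fractions $a_1/b_1$ lie in $[\frac12,2]$ and are at least $m^2(2N/s)^{-2}$ apart. Writing $j=sm$, the number of exceptional pairs is therefore
\[\ll N^\epsilon\sum_{N^{\eta^2/4}<j\ll N^{3/2}}\Big(1+\frac{N^2}{j^2}\Big)\ll N^{2-\delta}.\qedhere\]
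\end{proof}

\begin{lem}\label{switch}
If (\ref{main}) has no rational solution then $S_1\leq S_2+O(N^{2-\delta})$.
\end{lem}
\begin{proof}
Each pair in $\cB$ contributes $O(N^\epsilon)$ to $S_1$. It is therefore enough to show that a pair with $n=n(a,b)\geq N^{3-\eta^2}$ contributes at least as much to $S_2$ as to $S_1$.

Let $\fe=(e,\nu)$ be any root with $(a,b)\in\Lambda(\fe)$, and write $e=e_1e_2$ with $e_1=(e;b)$. Then $e_2\mid n$ and $\nu\equiv a/b\pmod{e_2}$. Define the complementary root $\tilde\fe=(\tilde e,\tilde\nu)$ by
$$\tilde e=e_1n/e_2,\qquad\tilde\nu\equiv\nu\pmod{e_1},\qquad\tilde\nu\equiv a/b\pmod{n/e_2}.$$
The map $\fe\mapsto\tilde\fe$ is an involution on the roots whose lattice contains $(a,b)$. We have $e\tilde e=e_1^2n$. This divides $g(a,b)$, because $e_1$ divides both $a$ and $b$ and is coprime to $n$. Hence $N^{3-\eta^2}\leq e\tilde e\ll N^3$, and $e\in I$ implies $\tilde e\in J$.

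If also $e$ is good, then each prime of $\p$ dividing $g(a,b)$ divides $n/e_2$, and hence $\tilde e$. So $(a,b)$ is counted by $S_2(\tilde\fe)$, and $U(g(a,b))=U(\tilde e)$. By Lemma \ref{reduction} there is at least one such prime, so $\tilde e$ is not good.
\end{proof}

Both sums will be expressed in terms of
$$X=\frac{c_3\,\eta N^2\ell^{1-3\kappa}}{c_1c_2^2}.$$

\subsection{The Sum $S_1$}

We insert the definition of $U$. If $\mu^+(d)\ne 0$ then all prime factors of $d$ lie in $\p$, so $d$ is coprime to $be$. Thus $(a,b)$ lies in $\Lambda(\fd)$ for exactly one root of modulus $d$ if $d\mid g(a,b)$, and for none otherwise. By the Chinese remainder theorem, $S_1$ is the sum of $T(b)$ over good $b\in(N,2N]$, where $T$ is as in Lemma \ref{dispersion} with
$$\alpha_{de}=\mu^+(d)\qquad(\mu^+(d)\ne 0,\ e\in I\text{ good and squarefree})$$
and all other coefficients zero. That lemma applies because $N\leq de\leq N^{4/3}y^2=N^{3/2-2\eta}$. By (\ref{goode}),
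$$M=NV\sum_{e\in I,\ e\text{ good}}h(e)\approx NV\,\frac{c_3\,\eta\ell^{1-\kappa}}{c_2\Gamma(1-\kappa)}\Big(\frac34\Big)^\kappa.$$
Using (\ref{goodb}) and (\ref{V}), we obtain
\begin{equation}\label{S1}
S_1\approx\frac{9^\kappa\,\Gamma(1+\kappa)}{\Gamma(1-\kappa)^2}\,X.
\end{equation}

\subsection{The Sum $S_2$}

Fix a root $\fe$ with $e\in J$. The quantity $S_2(\fe)$ counts the points of $\Lambda(\fe)\cap(N,2N]^2$ which remain when, for each $p\in\p$, we remove those with $p\mid b$ and, if $p\nmid e$, those with $p\mid g(a,b)$. The points removed at $p$ have indicator function
\begin{equation}\label{indicator}
\one_{p\mid b}+\one_{p\nmid e}\,(1-\one_{p\mid b})\twosum{\nu\bmod p}{p\mid g(\nu)}\one_{p\mid a-\nu b}.
\end{equation}
Their density is $w_e(p)/(1+w_e(p))$, where
$$1+w_e(p)=\Big(1-\frac1p\Big)^{-1}\Big(1-\frac{\one_{p\nmid e}\,\rho(p)}{p}\Big)^{-1}.$$
Set $w_e(p)=0$ for $p\notin\p$, and apply the weights of Lemma \ref{selberg} with $w=w_e$ and $x=z$. For a squarefree $s<z^2$, multiply the indicator function of $\Lambda(\fe)$ by (\ref{indicator}) for each $p\mid s$. The result is a signed sum of indicator functions of lattices $\Lambda_m(\fd)$ with $e\mid d$ and $[d/e,m]=s$, in which each pair $\fd,m$ occurs at most once. The corresponding main terms $\pm N^2/(dm)$ add up to $N^2e^{-1}\prod_{p\mid s}w_e(p)/(1+w_e(p))$. Hence
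$$S_2(\fe)\leq\frac{N^2}{e}\Big(\sum_{s<z}w_e(s)\Big)^{-1}+O\Big(N^\epsilon\twosum{\fd,\,m}{e\mid d,\ [d,m]\leq ez^2}|R(\Lambda_m(\fd))|\Big).$$
We have $ez^2\leq N^{2-\eta/2}$ and $U(e)\ll N^\epsilon$, and each $\fd$ occurs for $O(N^\epsilon)$ roots $\fe$. By (\ref{lod2}), the remainders therefore contribute $O(N^{2-\delta})$ to $S_2$. Lemma \ref{mean} with $\tau=2\kappa$ gives, uniformly in $e$,
$$\sum_{s<z}w_e(s)\approx\frac{c_1c_2(\ell/6)^{2\kappa}}{\Gamma(1+2\kappa)}\prod_{p\mid e,\ p\in\p}\Big(1-\frac{\rho(p)}{p}\Big).$$
There are $\rho(e)$ roots of modulus $e$, so by the definition of $h$,
\begin{equation}\label{S2a}
S_2\leq(1+O(\eta))\frac{36^\kappa\,\Gamma(1+2\kappa)N^2}{c_1c_2\ell^{2\kappa}}\twosum{e\in J}{e\text{ not good}}h(e)U(e)+O(N^{2-\delta}).
\end{equation}

To evaluate the last sum we first include the good $e$. If $\mu^+(d)\ne 0$, then Lemma \ref{mean} with $\tau=1$ gives
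$$\sum_{e\in J,\ d\mid e}h(e)=h(d)\twosum{dr\in J}{(r;d)=1}h(r)=\frac{c_3\rho(d)}{d}\big((\eta+2\eta^2)\ell+O(\log\ell)\big).$$
We multiply by $\mu^+(d)$ and sum over $d$. Since $\kappa<\frac14$, the total error is
$$\ll\log\ell\prod_{p<y^2,\ p\in\p}\Big(1+\frac{3\rho(p)}{p}\Big)\ll\ell^{3\kappa}\log\ell=o(\ell^{1-\kappa}).$$
So (\ref{V}) shows that
$$\sum_{e\in J}h(e)U(e)\approx\frac{c_3\,\eta\ell^{1-\kappa}}{c_2}\,12^\kappa\Gamma(1+\kappa).$$
By (\ref{goode}), the good $e$ contribute
$$\sum_{e\in J,\ e\text{ good}}h(e)\approx\frac{c_3\,\eta\ell^{1-\kappa}}{c_2}\,\frac{(3/5)^\kappa}{\Gamma(1-\kappa)}.$$
Subtracting, and substituting in (\ref{S2a}), we find for large $N$ that
\begin{equation}\label{S2}
S_2\leq 36^\kappa\,\Gamma(1+2\kappa)\Big(12^\kappa\Gamma(1+\kappa)-\frac{(3/5)^\kappa}{\Gamma(1-\kappa)}+O(\eta)\Big)X.
\end{equation}

\subsection{Conclusion}

Suppose that (\ref{main}) has no rational solution. We insert (\ref{S1}) and (\ref{S2}) in Lemma \ref{switch} and divide by $432^\kappa\,\Gamma(1+\kappa)\Gamma(1+2\kappa)X$. Letting $N\to\infty$ and then $\eta\to 0$ gives
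\begin{equation}\label{final}
\frac{48^{-\kappa}}{\Gamma(1+2\kappa)\Gamma(1-\kappa)^2}+\frac{20^{-\kappa}}{\Gamma(1+\kappa)\Gamma(1-\kappa)}\leq 1.
\end{equation}
Since $\kappa\leq\frac16$ and $(1+2x)(1-x)^2\geq 1-3x^2$ for $x\geq 0$, Weierstrass' product for the gamma function shows that
\begin{align*}
\frac{1}{\Gamma(1+2\kappa)\Gamma(1-\kappa)^2}&=\prod_{j\geq 1}\Big(1+\frac{2\kappa}{j}\Big)\Big(1-\frac\kappa j\Big)^2\geq 1-\frac{\pi^2}{72}>0.86,\\
\frac{1}{\Gamma(1+\kappa)\Gamma(1-\kappa)}&=\prod_{j\geq 1}\Big(1-\frac{\kappa^2}{j^2}\Big)\geq 1-\frac{\pi^2}{216}>0.95.
\end{align*}
Also $48<2^6$ and $20<(5/3)^6$. The left side of (\ref{final}) is therefore greater than
$$\tfrac12\times 0.86+\tfrac35\times 0.95=1.$$
This contradiction proves Theorem \ref{mainthm}, and with it Theorem \ref{irvingthm}.

\end{document}
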